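\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\SL}{\operatorname{SL}}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
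\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\title{Degree of irrationality of elliptic surfaces without a section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the degree of irrationality of very general properly elliptic surfaces without a section. Let $C$ be a general curve of genus $g\ge0$, and let $S\to C$ be a very general elliptic surface of index $\alpha\ge2$ with $\chi(\cO_S)\ge\max\{6,g/2\}$. Multiple fibers are allowed. We prove that $\irr(S)=\alpha\gon(C)$ and describe all maps of this degree. Over an arbitrary base curve we obtain $\frac23\alpha\gon(C)<\irr(S)\le\alpha\gon(C)$. For a very general Jacobian elliptic surface over $\PP^1$ with $\chi\ge5$, the degree of irrationality of every nontrivial Tate--Shafarevich twist equals the order of the twist. The lower bound comes from degenerating the generic fiber to a Tate curve, which turns a map to $\PP^2$ into a net on a dihedral cover of $C$.
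\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Varieties are complex unless another ground field is named. The \emph{degree of irrationality} $\irr(X)$ of a projective variety $X$ of dimension $n$ is the least degree of a dominant rational map $X\dashrightarrow\PP^n$. For a curve it is the gonality. We refer to the survey of Chen and Martin \cite{CM} for background.

Let $f:S\to C$ be a relatively minimal projective elliptic surface. Its \emph{index} $\alpha$ is the least positive degree of a divisor on the generic fiber, so $\alpha=1$ means that $f$ has a section. In that case Yoshihara \cite{Yo96} showed that $\irr(S)\le2\gon(C)$. For arbitrary index, the best estimate known to us is
\begin{equation}\label{eq:LZ}
\min\{\chi(\cO_S),\,2\gon(C)\}\le\irr(S)\le2\alpha^2\gon(C).
\end{equation}
The upper bound appears in \cite{CM}, where the lack of lower bounds for elliptic surfaces is pointed out. The lower bound is due to Lee and Zhang \cite[Theorem 2.2 and Remark 2.6]{LZ}.

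These inequalities determine $\irr(S)$ when there is a section and $\chi(\cO_S)\ge2\gon(C)$. However, a fixed Jacobian surface with $\chi>0$ has torsors of every index, and the left side of \eqref{eq:LZ} is the same for all of them. It comes from separating points by canonical forms, and the space of these forms depends only on the Jacobian.

Our purpose is to find how $\irr(S)$ depends on the index. We call $S$ \emph{very general} if its Jacobian and the positions of its multiple fibers are very general (Definition~\ref{def:vg}). No condition is imposed on the torsor, on the number of multiple fibers, or on their multiplicities. Write $g=g(C)$ and $\chi=\chi(\cO_S)$, and let $S$ be very general of index $\alpha\ge2$. Our main result, Theorem~\ref{main}, is that
\[
\irr(S)=\alpha\gon(C)\qquad\text{if }\ \chi\ge\max\{6,\,g/2\},
\]
provided that $C$ is general in moduli or has gonality at most three. Moreover, every map of this degree is given by a gonality pencil on $C$ together with a function of degree $\alpha$ on the generic fiber. The condition $\chi\ge g/2$ is the range in which Weierstrass equations move freely over every curve of genus $g$ (compare \cite[Section 3]{LZ}).

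For an arbitrary base curve and for smaller $\chi$, we still obtain the order of magnitude. Theorem~\ref{anycurve} states that
\[
\tfrac13\,\alpha\gon(C)<\irr(S)\le\alpha\gon(C)
\]
for every $C$ and every $\chi\ge\max\{2,g/2\}$, unless the Jacobian is a K3 surface. The constant $\frac13$ becomes $\frac23$ once $\chi\ge6$.

Over $\PP^1$ the exact formula holds for all $\chi\ge5$. Thus, for one very general Jacobian surface, the degree of irrationality of each nontrivial Tate--Shafarevich twist is its order (Corollary~\ref{sha}). These twists are simply connected and deformation equivalent, and their degrees of irrationality run through all integers $\ge2$. The formula fails for $\chi=3$ (Example~\ref{chi3}). We obtain no lower bound when the Jacobian is rational or K3, so Dolgachev surfaces are not covered.

The proof of the lower bound runs as follows. We degenerate the Weierstrass equation so that all fibers become nodal. Tate uniformization attaches to the torsor a dihedral cover of $C$. Every component of the limit that dominates $C$ is then ruled, and it dominates a quotient $X$ of this cover of degree $\alpha$ over $C$. Suppose that a map $S\dashrightarrow\PP^2$ of degree $d$ is not compatible with $f$. Then two points of a general fiber have independent images in $C$. We choose a valuation for which they remain independent in the limit, and this produces a $g^2_d$ on $X$. Finally, a monodromy argument lets us prescribe the dihedral cover, whatever the torsor is. We choose one for which $X$ has no nets of small degree.

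Several ingredients have precedents. Bounding the degree of a map by specializing it goes back to Koll\'ar \cite{Ko95} and to Chen and Stapleton \cite{CS20}. The degeneration is the one introduced by Sen \cite{Sen97} in F-theory. Our monodromy computation follows Ebeling \cite{Eb87} and Beauville \cite{Be86}. Closely related computations for elliptic surfaces are due to L\"onne \cite{Lo02}, and de Jong and Friedman \cite{dJF} have combined monodromy with degeneration to study all twists of a generic elliptic surface. Nets are bounded by the limit linear series of Eisenbud and Harris \cite{EH86}, which Schwarz \cite{Sch17} has applied to cyclic covers.

\medskip

Section 2 sets up the torsors and computes the monodromy. Section 3 treats maps compatible with the fibration and gives the upper bound. Section 4 constructs the dihedral covers, and Section 5 realizes them as limits of torsors. Section 6 contains the lower bound and the main theorems.

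\section{Very general elliptic surfaces and their monodromy}

Throughout, $C$ is a smooth projective curve of genus $g$ with function field $K$, and
\[
\chi\ge\max\{2,\,g/2\},\qquad \chi':=\min\{\chi,6\}.
\]
Let $\cL\in\Pic^\chi(C)$ be very general. For effective divisors $Z$ we have
\begin{equation}\label{eq:van}
H^1(\cL^4(-Z))=0\ \text{ if }\deg Z\le2,\qquad
H^1(\cL^6(-Z))=0\ \text{ if }\deg Z\le4.
\end{equation}
This holds for degree reasons, except for the first statement when $g=2\chi$. In that case $g\ge4$, so $\cL^4\not\simeq\omega_C(Z)$ by the generality of $\cL$.

Put $W=H^0(\cL^4)\oplus H^0(\cL^6)$. A pair $(A,B)\in W$ defines the Weierstrass surface
\[
J=J_{A,B}:\quad y^2=x^3+Ax+B,
\]
with zero section $O$ and generic fiber $E$. Let $\Delta$ be the divisor of $4A^3+27B^2$, and let $W^\circ\subset W$ be the dense open set where $\Delta$ is reduced. Over $W^\circ$ the surface $J$ is smooth, $\chi(\cO_J)=\chi$, and all singular fibers have type $I_1$.

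\begin{Def}\label{def:vg}
Let $r\ge0$, and let $(A,B,u_1,\dots,u_r)$ be a very general point of $W\times C^r$. A \emph{very general elliptic surface over $C$} is any relatively minimal projective elliptic surface $f:S\to C$ with Jacobian $J_{A,B}$ and with no multiple fibers outside $U=\{u_1,\dots,u_r\}$.
\end{Def}

We recall some Ogg--Shafarevich theory \cite[Chapter 4]{CDL}. The generic fiber of $S$ has a class $[S]\in H^1(K,E)$, whose order is the index $\alpha$. It lies in $H^1(C\setminus U,\cJ)$, where $\cJ$ is the N\'eron model. Since $\cJ$ has connected fibers, the Kummer sequence lifts $[S]$ to a class
\[
\eta\in H^1(C\setminus U,\cJ[\alpha]).
\]
For each prime $\ell\mid\alpha$, the reduction of $\eta$ modulo $\ell$ is nonzero, because it maps to $(\alpha/\ell)[S]$.

Let $\cV$ be the local system of first homology groups of the smooth fibers, with intersection form $\langle\ ,\ \rangle$, and let $j:C\setminus\Delta\to C$ be the inclusion. Then $\cJ[\alpha]=j_*(\cV\otimes\ZZ/\alpha)$. For $M=\ZZ$ or $\ZZ/\alpha$, classes in $H^1(C\setminus U,j_*(\cV\otimes M))$ are represented by \emph{parabolic} cocycles on $\pi_1(C\setminus(\Delta\cup U))$. These are the cocycles whose value on each meridian of $\Delta$ is a multiple of the corresponding vanishing cycle. The value on a meridian of $u\in U$ is the \emph{residue} at $u$, an element of $\cV_u\otimes M$.

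The Picard--Lefschetz transformations of two vanishing cycles $b,b'$ satisfy
\begin{equation}\label{eq:trace}
\operatorname{tr}(T_bT_{b'})=2-\langle b,b'\rangle^2 .
\end{equation}

\begin{Lem}\label{sl2}
For $(A,B)\in W^\circ$, the monodromy group of $\cV$ is $\SL_2(\ZZ)$.
\end{Lem}

\begin{proof}
By \eqref{eq:van}, some member of $W$ has a fiber of type $II$. Its monodromy has trace $1$. In a nearby member of $W^\circ$ this fiber splits into two nodal fibers, and $\langle b,b'\rangle=\pm1$ by \eqref{eq:trace}. Hence $T_b$ and $T_{b'}$ generate $\SL_2(\ZZ)$. The lemma follows because $W^\circ$ is connected.
\end{proof}

Fix $u\in C$, and let $W_u^\circ\subset W^\circ$ be the open set where the fiber $F_u$ is smooth. Put
\[
J^u=J\setminus(O\cup F_u),\qquad \Lambda=H_2(J^u,\ZZ).
\]
Since $H^1(J)\simeq H^1(O)$, the homology sequence of the pair $(J,J^u)$ gives
\[
0\longrightarrow\cV_u\longrightarrow\Lambda\longrightarrow\overline\Lambda\longrightarrow0,
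\qquad \overline\Lambda=\{O,F_u\}^\perp\subset H_2(J,\ZZ).
\]
The lattice $\overline\Lambda$ is even and unimodular. Thus $\cV_u$ is the radical $\rad\Lambda$ of the intersection form $(\ ,\ )$ on $\Lambda$.

The base and the fibers of $J^u\to C\setminus u$ are affine curves, and $H_1(J^u)=H_1(C\setminus u)$ is free. The Leray spectral sequence therefore gives
\begin{equation}\label{eq:leray}
H^1\bigl(C\setminus u,\,j_*(\cV\otimes M)\bigr)=H^2(J^u,M)=\Hom(\Lambda,M).
\end{equation}
A $1$-cycle in $C\setminus(\Delta\cup u)$ with coefficients in $\cV$ sweeps out an element of $\Lambda$. Under \eqref{eq:leray}, a cocycle is evaluated on this element by means of $\langle\ ,\ \rangle$. In particular, a class with residue $\tau$ restricts to $\langle\tau,\cdot\rangle$ on $\rad\Lambda$.

We use the following theorem of Ebeling \cite[\S5.3]{Eb87}; see also \cite{Be86,Lo02}. Recall that the singularity $E_{12}:y^2=x^3+t^7$ has a unimodular Milnor lattice, the sum of $E_8(-1)$ and two hyperbolic planes.

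\begin{Thm}[Ebeling]\label{ebeling}
Let $\Lambda$ be an even lattice, possibly degenerate. Let $\Theta$ be a set of vectors of square $-2$ that generates $\Lambda$ and is a single orbit under the group $\Gamma_\Theta$ generated by the reflections in its elements. Suppose that $(\Lambda,\Theta)$ contains the Milnor lattice of $E_{12}$ together with its vanishing cycles. Then $\Gamma_\Theta$ is the group $O^\#(\Lambda)$ of isometries of real spinor norm one that act trivially on the cokernel of $\Lambda\to\Lambda^\vee$.
\end{Thm}

Here reflections in vectors of negative square have real spinor norm one.

\begin{Prop}\label{monodromy}
The image of $\pi_1(W_u^\circ)$ in $O(\Lambda)$ contains $O^\#(\Lambda)$. The lattice $\overline\Lambda$ contains two orthogonal hyperbolic planes.
\end{Prop}

\begin{proof}
Trivialize $\cL$ at $u$, and let $\mathbb A\subset W$ be the affine subspace $A(u)=0$, $B(u)=1$. Let $\mathcal D\subset\mathbb A$ be the locus of singular surfaces. Since $\mathbb A\cap W^\circ_u$ is Zariski open and dense in $\mathbb A\setminus\mathcal D$, it suffices to compute the monodromy over $\mathbb A\setminus\mathcal D$. We check the hypotheses of Theorem~\ref{ebeling} for the set $\Theta$ of vanishing cycles of this family.

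A singular point has $y=0$ and lies over some $c\ne u$. The point $(x,0)$ over $c$ is singular if and only if
\[
3x^2+A(c)=x^3+A(c)x+B(c)=A'(c)x+B'(c)=0 .
\]
By \eqref{eq:van} these are three independent affine conditions on $\mathbb A$. So the variety of pairs consisting of a surface and a singular point is irreducible of dimension $\dim\mathbb A-1$. At its general point the singularity is a node, because $B''(c)$ can still be chosen freely. The node persists along a smooth branch of $\mathcal D$ with tangent hyperplane $\dot A(c)x+\dot B(c)=0$, and this hyperplane determines $(c,x)$. Hence $\mathcal D$ is an irreducible hypersurface whose general member has a single node. The group $\pi_1(\mathbb A\setminus\mathcal D)$ is generated by meridians. By the usual Lefschetz argument, the monodromy group is $\Gamma_\Theta$ and $\Theta$ is a single orbit.

Next take a general $B_1\in H^0(\cL^6(-u))$ and a general $(A,B)\in\mathbb A$, and consider the pencil $(A,B+\lambda B_1)$ with $\lambda\in\CC$. Let $C'\subset C\setminus u$ be the complement of the zeros of $B_1$. The fibers over these zeros are smooth and independent of $\lambda$. Remove them and the zero section from each member. The resulting family is topologically locally trivial away from its nodal members. Its total space is the vector bundle $(\cL^2\oplus\cL^3)|_{C'}$, which has $H_2=0$. Therefore vanishing cycles generate $H_2(J^u|_{C'})$. This group surjects onto $\Lambda$ by the Gysin sequence, since a compact cycle in $J^u$ has intersection number zero with every fiber. So $\Theta$ generates $\Lambda$.

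Finally, $h^0(\cL^6(-u))=6\chi-g\ge8$. At a general point $c$ we may therefore prescribe the $7$-jet of $B$ while keeping $B(u)=1$. Taking $A=0$, we get a member of $\mathbb A$ with an $E_{12}$ singularity. By \eqref{eq:van}, the family $\mathbb A$ induces arbitrary perturbations of the $1$-jet of $x^3+B$ at the singular point, so it contains the fibers of a morsification. Thus $\Theta$ contains the vanishing cycles of $E_{12}$. The Milnor lattice embeds in $\Lambda$ and in $\overline\Lambda$ because it is unimodular.
\end{proof}

\begin{Cor}\label{rankzero}
For very general $(A,B)$, the surface $J$ has Picard number two. In particular $E(K)$ has rank zero.
\end{Cor}

\begin{proof}
For a very general member, the algebraic classes in $\overline\Lambda_\QQ$ form a monodromy invariant subspace. It is proper because $p_g(J)=\chi+g-1>0$. The monodromy is irreducible on $\overline\Lambda_\QQ$ by Proposition~\ref{monodromy}, so the subspace is zero.
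\end{proof}

\section{Maps compatible with the elliptic fibration}

We call a dominant map $\varphi:S\dashrightarrow\PP^2$ \emph{fibered} if $\varphi^*\CC(\PP^2)\cap K\ne\CC$ inside $\CC(S)$. The basic examples are the maps
\begin{equation}\label{eq:standard}
(\rho\circ f,\,h):S\dashrightarrow\PP^1\times\PP^1,
\end{equation}
followed by a birational map to $\PP^2$. Here $\rho:C\to\PP^1$ is nonconstant and $h$ is a nonconstant function on the generic fiber. The degree of \eqref{eq:standard} is $\deg\rho\cdot\deg h$, and $\deg h$ is a multiple of $\alpha$.

\begin{Lem}\label{upper}
Every elliptic surface $S\to C$ of index $\alpha\ge2$ satisfies $\irr(S)\le\alpha\gon(C)$.
\end{Lem}

\begin{proof}
A divisor of degree $\alpha\ge2$ on a curve of genus one is base point free. It therefore gives a function $h$ of degree $\alpha$ on the generic fiber. Take $\deg\rho=\gon(C)$ in \eqref{eq:standard}.
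\end{proof}

\begin{Prop}\label{fibered}
If $S$ is very general, then every fibered map has the form \eqref{eq:standard}. In particular its degree is at least $\alpha\gon(C)$.
\end{Prop}

\begin{proof}
The field $\CC(\PP^2)\cap K$ is algebraically closed in $\CC(\PP^2)$, because $K$ is algebraically closed in $\CC(S)$. By L\"uroth's theorem it equals $\CC(\rho)$ for some $\rho:C\to\PP^1$. So $\CC(\PP^2)$ is the function field of a geometrically integral curve $\Phi$ over $\CC(\rho)$, and the generic fiber of $f$ dominates $\Phi_K$. If $\Phi$ has genus zero, then $\Phi\simeq\PP^1$ by Tsen's theorem, and we are done.

Suppose that $\Phi$ has genus one. Its Jacobian defines a rational elliptic surface $Q\to\PP^1$, and $E$ is isogenous over $K$ to the generic fiber of $\rho^*Q$. By Lemma~\ref{sl2}, the only finite subgroups of $E$ defined over $K$ are the groups $E[n]$. Hence $J$ is birational over $C$ to $\rho^*Q$. In particular $j_J=j_Q\circ\rho$, and $Q$ has Mordell--Weil rank zero by Corollary~\ref{rankzero}.

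The poles of $j_J$ are simple. So the poles of $j_Q$ are simple, $\rho$ is unramified over them, and the corresponding fibers of $Q$ have type $I_1$. Let $m\ge1$ be their number, and let $n$ be the number of additive fibers. By the Shioda--Tate formula, $Q$ has eight fiber components that miss the zero section. Thus $n\ge1$, and the Euler number gives $12=8+m+2n$. It follows that there is exactly one additive fiber. It has nine components and finite $j$-invariant, so it has type $II^*$.

At this fiber $j_Q$ vanishes and the local monodromy has order six. The fibers of $J$ above it are smooth, so the ramification indices of $\rho$ there are divisible by six. Then $j_J$ has a zero of order at least six. But $A$ has simple zeros, so all zeros of $j_J$ have order three. This is a contradiction.
\end{proof}

\section{Dihedral covers without nets of small degree}

For a smooth pointed curve $(C,c)$, consider all linear series $g^2_d$ on $C$, of any degree $d$, with their vanishing sequences $a_0<a_1<a_2$ at $c$. Define
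\[
w(C,c)=\min\,(3d-a_0-a_1-a_2-3),\qquad w(C)=\max_{c\in C}w(C,c).
\]

\begin{Lem}\label{weight}
\begin{enumerate}[(i)]
\item For every $(C,c)$ we have $w(C,c)\ge2\gon(C)-2$.
\item If $\gon(C)=3$, then $w(C)\ge5$.
\item If $C$ is general of genus $g$, then $w(C)\ge2g$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $d_i=d-a_{2-i}$, so that $0\le d_0<d_1<d_2$. The quantity to be bounded is $d_0+d_1+d_2-3$. The sections vanishing to order at least $a_1$ give a $g^1_{d_1}$, so $d_1\ge\gon(C)$. This proves (i).

It also proves (ii) when $d_0\ge1$. If $d_0=0$, then $h^0(d_1c)\ge2$. Taking $c$ not a Weierstrass point, we get $d_1\ge g+1\ge4$, and (ii) follows again.

On a general pointed curve, the Brill--Noether theorem \cite[Theorem 4.5]{EH86} gives $a_0+a_1+a_2-3\le g-3(g-d+2)$. This is (iii).
\end{proof}

Let $\Pi_\alpha$ be the group of maps $y\mapsto\pm y+i/\alpha$ of $\QQ/\ZZ$, where $i\in\ZZ$. It is dihedral of order $2\alpha$. We call its elements \emph{translations} or \emph{reflections} according to the sign.

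Let $a\in H^0(\cL^2)$ have reduced divisor $R$. A \emph{dihedral cover of type $(a,\alpha)$} is a connected $\Pi_\alpha$-cover $\widetilde X\to C$ with the following two properties. It is branched exactly over $R$, with reflections as local monodromies. Its quotient by the translations is the double cover defined by $\sqrt a$. For a reflection $\iota$ we put $X_\iota=\widetilde X/\iota$. This curve has degree $\alpha$ over $C$.

\begin{Prop}\label{BN}
For very general $\cL$ there is a section $a\in H^0(\cL^2)$ with simple zeros and with the following property. For every $\alpha\ge2$ there is a dihedral cover of type $(a,\alpha)$ such that, for every reflection $\iota$, every $g^2_d$ on $X_\iota$ satisfies
\begin{equation}\label{eq:net}
3d>\alpha\,\bigl(w(C)+\chi'-2\bigr).
\end{equation}
\end{Prop}

\begin{proof}
Let $\mathcal H$ be the space of pairs $(\cL,R)$ with $\deg\cL=\chi$ and $R\in|\cL^2|$ reduced. It is open in the pullback of the squaring map $\Pic^\chi\to\Pic^{2\chi}$ along $\Sym^{2\chi}C\to\Pic^{2\chi}$. The latter map is surjective on fundamental groups, so $\mathcal H$ is irreducible. Since $2\chi\ge g$, it dominates $\Pic^\chi$.

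For fixed $\alpha$, the dihedral covers form a finite \'etale cover of $\mathcal H$, on which the required property is an open condition. It therefore suffices to find one cover with this property for each $\alpha$. A very general point of $\mathcal H$ then works for all $\alpha$.

We construct an admissible cover. Let $\Pi_\alpha$ act on an elliptic curve $G$ by $-1$ and by translation by a point of order $\alpha$. The quotient is a rational curve $P$ with four branch points $b_1,\dots,b_4$. Choose integers $h_1,\dots,h_4\ge0$ with sum $\chi-2$, exactly $\chi'-2$ of which are positive.

For each $i$ with $h_i>0$, attach to $P$ at $b_i$ a rational curve with $2h_i+1$ marked points. Let $H_i$ be its double cover branched at these points and at the node. It has genus $h_i$. Attach a copy of $H_i$ to $G$ at each of the $\alpha$ points over $b_i$. If $h_i=0$, mark $b_i$ itself. Finally choose $c\in C$ with $w(C,c)=w(C)$. Attach $(C,c)$ to a fifth point of $P$, and attach a copy of $(C,c)$ to $G$ at each of the $2\alpha$ points above it.

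The result is an admissible $\Pi_\alpha$-cover with $\sum(2h_i+1)=2\chi$ marked branch points. Its base is a limit of pairs $(C,R)$ in which the points of $R$ collide at $c$. After a base change the cover deforms along with its base \cite{HM82,ACV03}, and the nearby fibers are dihedral covers of $C$.

Let $\iota$ be a reflection. The limit of $X_\iota$ is a curve of compact type, consisting of the spine $G/\iota\simeq\PP^1$ and some tails. There are $\alpha$ tails isomorphic to $(C,c)$. Let $n_i$ be the number of fixed points of $\iota$ on $G$ over $b_i$, so that $\sum n_i=4$. For each $i$ with $h_i>0$ there are $(\alpha-n_i)/2$ tails isomorphic to $H_i$. The other tails are rational.

Suppose that the nearby curves $X_\iota$ carry a $g^2_d$. Then the limit curve carries a crude limit $g^2_d$ \cite[\S2]{EH86}. If the aspect on a tail has vanishing sequence $(a_0,a_1,a_2)$ at the node, then the aspect on the spine has vanishing sequence at least $(d-a_2,d-a_1,d-a_0)$ there. Its ramification weight is thus at least $w(C)$ at each copy of $C$. By Lemma~\ref{weight}(i), it is at least $2$ at each copy of $H_i$. A $g^2_d$ on $\PP^1$ has total ramification weight $3(d-2)$. Hence
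\[
3(d-2)\ge\alpha w(C)+\sum_{h_i>0}(\alpha-n_i)\ge\alpha\bigl(w(C)+\chi'-2\bigr)-4,
\]
which gives \eqref{eq:net}.
\end{proof}

\section{Degeneration to a fibration in nodal cubics}

Fix $a$ as in Proposition~\ref{BN}. Let $k_0\subset\CC$ be a countable algebraically closed field over which $C$, $\cL$ and $a$ are defined. Let $S$ be very general of index $\alpha\ge2$. In particular, the point
\[
p=(A,B,u_1,\dots,u_r)\in W\times C^r
\]
lies on no proper subvariety defined over $k_0$. Let $\eta$ be a lift of $[S]$ as in Section 2, and let $\widetilde X\to C$ be the cover of type $(a,\alpha)$ given by Proposition~\ref{BN}.

Let $\mathcal P\subset W^\circ\times C^r$ be the open set where the points $u_i$ are distinct and lie outside $\Delta$. The groups $H^1(C\setminus U,\cJ[\alpha])$ are the fibers of a finite \'etale cover of $\mathcal P$, defined over $k_0$. Let $\widetilde{\mathcal P}$ be the connected component of this cover containing $(p,\eta)$.

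There are unique $\beta\in H^0(\cL^4)$ and $\gamma\in H^0(\cL^6)$ such that $J_{A,B}$ is, after a translation of $x$, the member $s=1$ of Sen's family
\begin{equation}\label{eq:sen}
y^2=x^3+ax^2+s\beta x+s^2\gamma .
\end{equation}
Write $(A_s,B_s)$ for the corresponding point of $W$. Up to sign, the discriminant of \eqref{eq:sen} is
\[
s^2\bigl(a^2\delta+O(s)\bigr),\qquad \delta=\beta^2-4a\gamma .
\]
Since $(\beta,\gamma)$ is general, $\delta$ has simple zeros, none of them in $R$.

Choose disjoint small discs about the points of $R$, about the zeros of $\delta$, and about one further point $u$. Call the last disc $D$. Let $C_1\subset C$ be the complement of the discs about $R$, and let $C_0\subset C_1$ be the complement of all the discs.

Fix $s\ne0$ small. The fibers of \eqref{eq:sen} over $C_1$ are close to the nodal cubics $y^2=x^2(x+a)$. The cycle $e$ that vanishes as $s\to0$ is defined up to sign, and it spans a local system $\cE\subset\cV|_{C_0}$ of rank one. This local system extends to $C_1$, and its monodromy is the quadratic character $\varepsilon$ of $\sqrt a$. The same holds for $\cV/\cE=\cE^\vee$. Each disc about a zero of $\delta$ contains one point of $\Delta$, with vanishing cycle $e$. Each disc about a point of $R$ contains two points of $\Delta$. There are no other singular fibers.

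Write the monodromy of $\widetilde X$ along a loop $\ell$ as $y\mapsto\varepsilon(\ell)y+\psi(\ell)$. This defines a class
\[
\psi\in H^1(C_1,\cE^\vee\otimes\QQ/\ZZ)=\Hom\bigl(H_1(C_1,\cE),\QQ/\ZZ\bigr).
\]
It has order $\alpha$, because the translations in $\Pi_\alpha$ form a cyclic group of order $\alpha$. We shall move $\eta$ so that it induces $\psi$.

Let $\theta:H_1(C_0,\cE)\to\Lambda$ be the natural map. Its image is isotropic, since $\langle e,e\rangle=0$. We regard homomorphisms on $H_1(C_1,\cE)$ also as homomorphisms on $H_1(C_0,\cE)$.

\begin{Lem}\label{cocycle}
For every homomorphism $\phi:H_1(C_1,\cE)\to\ZZ$ and every $m\in\ZZ$, there is $\xi\in\Hom(\Lambda,\ZZ)$ with residue $me$ at $u$ and with $\xi\circ\theta=\phi$.
\end{Lem}

\begin{proof}
Let $V\simeq\ZZ^2$ be a stalk of $\cV$. Let $b,b'$ be the vanishing cycles in a disc about a point of $R$. The boundary monodromy $T_bT_{b'}$ sends $e$ to $-e$. Its trace is therefore $-2$, and $\langle b,b'\rangle=\pm2$ by \eqref{eq:trace}. In a suitable basis $b=(1,0)$ and $b'=(1,2)$. Computing the eigenvector gives $e=\pm(b\pm b')/2$. Hence $\ZZ b+\ZZ b'$ surjects onto $V/\ZZ e$. Also, the values that parabolic cocycles on this disc take on its boundary are exactly the elements of $\ZZ b+\ZZ b'$.

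Represent $\phi$ by a cocycle $\bar z$ on $\pi_1(C_1)$ with values in $V/\ZZ e$. The group $\pi_1(C_0)$ is free on the $2g$ handle loops and all boundary loops but one. We omit a loop $\ell_0$ about a zero of $\delta$. Define a cocycle $z$ with values in $V$ on these generators as follows. On a handle loop take any lift of $\bar z$. On a loop about a point of $R$ take a lift in the corresponding $\ZZ b+\ZZ b'$. On the loop about $u$ take $me$, and on the remaining loops take zero.

Then $z$ reduces to $\bar z$ modulo $e$. As $\ell_0$ is trivial in $C_1$, we get $z(\ell_0)\in\ZZ e$. So $z$ extends over all the discs to a parabolic cocycle on $\pi_1(C\setminus(\Delta\cup u))$. Let $\xi$ be its class under \eqref{eq:leray}.
\end{proof}

\begin{Prop}\label{normalform}
Let $p_1=(A_s,B_s,u_1',\dots,u_r')\in\mathcal P$, with $s$ small and all $u_i'\in D$. There is a point $(p_1,\eta_1)\in\widetilde{\mathcal P}$ such that the image of $\eta_1$ in $H^1(C_0,(\cV/\cE)\otimes\QQ/\ZZ)$ is $\psi|_{C_0}$.
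\end{Prop}

Here $\ZZ/\alpha$ is embedded in $\QQ/\ZZ$ by $1\mapsto1/\alpha$.

\begin{proof}
Start with any $(p_1,\eta_1)\in\widetilde{\mathcal P}$. Like $\eta$, the class $\eta_1$ is nonzero modulo each prime $\ell\mid\alpha$. By \eqref{eq:leray}, its restriction to $C\setminus D$ is a homomorphism $\xi:\Lambda\to\ZZ/\alpha$. The residue of $\xi$ is $\tau=\sum\tau_i$, where $\tau_i\in\cV_u/\alpha$ is the residue of $\eta_1$ at $u_i'$. We modify $\eta_1$ along loops in $\mathcal P$, in two steps.

First we arrange that $\xi$ is surjective and that $\tau=me$ for some integer $m$. Moving $u_i'$ along a loop, with everything else fixed, replaces $\tau_i$ by $g_i\tau_i$ and preserves the other residues. By Lemma~\ref{sl2}, any $g_i\in\SL_2(\ZZ/\alpha)$ can occur.

Suppose that some $\tau_i$ is nonzero modulo a prime $\ell\mid\alpha$. Then $g_i\tau_i$ can be any nonzero vector modulo $\ell$, so we can make $\tau$ nonzero modulo $\ell$. By the Chinese remainder theorem, we can do this for all such primes at once. Multiplying all the $g_i$ by a common matrix, we also get $\tau=me$. Now $\xi$ is nonzero modulo each of these primes.

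Modulo any other prime $\ell\mid\alpha$, all residues vanish, so $\eta_1$ comes from a nonzero class in $H^1(C,\cJ[\ell])$. This group injects into $H^1(C\setminus D,\cJ[\ell])$. So $\xi$ is nonzero modulo these primes too, and hence it is surjective.

Next we move the Jacobian. A loop in $W_u^\circ$ lifts to a loop in $\mathcal P$: slide the points $u'_i$ very close to $u$, follow the loop, and slide them back. By Proposition~\ref{monodromy}, we may therefore compose $\xi$ with any element of $O^\#(\Lambda)$.

Lemma~\ref{cocycle} gives $\xi_1:\Lambda\to\ZZ$ with residue $e$ and $\xi_1\circ\theta=0$. Choose $n\in\rad\Lambda$ with $\xi_1(n)=1$, and choose a splitting $\Lambda=\Lambda'\oplus\rad\Lambda$ with $\xi_1(\Lambda')=0$. The homomorphism $\xi-m\xi_1$ kills the radical modulo $\alpha$, and $\Lambda'\simeq\overline\Lambda$ is unimodular. Thus
\[
\xi\equiv(v,\cdot)+m\xi_1\pmod\alpha
\]
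for some $v\in\Lambda'$. For $b\in\Lambda'$, the isometry $x\mapsto x+(b,x)n$ lies in $O^\#(\Lambda)$ and replaces $v$ by $v+mb$. We may therefore change $v$ freely modulo $\gcd(m,\alpha)$. Since $\xi$ is surjective, no prime factor of $\gcd(m,\alpha)$ divides $v$. Hence we may assume that $v$ is primitive.

The group $H_1(C_1,\cE)$ is free of rank $2g-2+2\chi\ge2$, and $\psi$ has order $\alpha$. So there is a surjection $\phi:H_1(C_1,\cE)\to\ZZ$ with $\psi=\phi/\alpha$ modulo $\ZZ$. Lemma~\ref{cocycle}, with residue zero, gives $v_0\in\Lambda'$ such that $(v_0,\theta(\cdot))=\phi$.

The map $H_1(C_0,\cE)\to H_1(C_1,\cE)$ is surjective, so we can choose $c\in H_1(C_0,\cE)$ with $\phi(c)=1$. Add to $v_0$ the $\Lambda'$-component of $i\theta(c)$, where $i\in\ZZ$. Since the image of $\theta$ is isotropic, this preserves the equality $(v_0,\theta(\cdot))=\phi$ and changes $v_0^2$ by $2i$. We may thus assume that $v_0^2=v^2$. The vector $v_0$ is primitive, because $(v_0,\theta(c))=1$.

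In an even unimodular lattice containing two orthogonal hyperbolic planes, the isometries of real spinor norm one act transitively on primitive vectors of a given square. This is Eichler's criterion \cite[Proposition 3.3]{GHS09}. Extended by the identity on the radical, these isometries of $\Lambda'$ lie in $O^\#(\Lambda)$ and fix $\xi_1$. So we may assume that $v=v_0$. Then $\xi\circ\theta\equiv\phi\pmod\alpha$, which is the assertion.
\end{proof}

We now express this in terms of valuations. The residue field of a valuation $v$ is denoted by $\kappa(v)$.

\begin{Prop}\label{residue}
There are a smooth pointed curve $(T,0)$ with function field $k$, a curve $\cS$ of genus one over $k(C)$, and a $k_0$-isomorphism $\CC\simeq\bar k$ carrying the generic fiber of $S$ to $\cS_{\bar k(C)}$, with the following properties. Let $v_C$ be the valuation of $k(C)=\CC(C\times T)$ defined by $C\times\{0\}$, so that $\kappa(v_C)=K$. Let $v$ be a discrete valuation of the function field of $\cS$ that extends $v_C$, with $\kappa(v)$ transcendental over $K$. Then:
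\begin{enumerate}[(i)]
\item as an extension of $K$, the field $\kappa(v)$ contains $\CC(X_\iota)$ for some reflection $\iota$;
\item $\kappa(v)$ is contained in a rational function field $K'(z)$, with $K'$ finite over $K$.
\end{enumerate}
The same holds for every finite pointed cover of $(T,0)$.
\end{Prop}

\begin{proof}
Let $T_0$ be the normalization of an irreducible curve in $\mathbb A^1\times C^r$ through $(0,u,\dots,u)$ and $(1,u_1,\dots,u_r)$. Let $0\in T_0$ lie over the first point. By \eqref{eq:sen}, $T_0$ maps to $W\times C^r$, and its image contains $p$. Apply Proposition~\ref{normalform} to the image $p_1$ of a point near $0$. Let $T$ be the smooth completion of the component of $T_0\times_{W\times C^r}\widetilde{\mathcal P}$ determined by $\eta_1$. Let $0\in T$ be the center of the branch over $0\in T_0$ that contains $\eta_1$.

Since $T_0$ passes through $p$, the generic point of $T$ maps to a point of $\widetilde{\mathcal P}$ that is generic over $k_0$. The point $(p,\eta)$ is also generic over $k_0$. The fields $\CC$ and $\bar k$ are algebraically closed of the same uncountable cardinality. So there is a $k_0$-isomorphism between them that identifies these two points.

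After a finite cover of $T$, the tautological class is represented by an $E[\alpha]$-torsor $Z$ over $k(C)$, where $E$ now denotes the curve \eqref{eq:sen}. Let $\cS$ be the induced $E$-torsor.

Let $T^*$ be a small punctured disc about $0\in T$. Then $E[\alpha]$ and $Z$ extend to unramified covers of $C_0\times T^*$. In their common splitting field, with $\sqrt a$ adjoined, the decomposition group of $v_C$ is the image of $\pi_1(C_0\times T^*)$. The inertia group is the image of $\pi_1(T^*)$. After a further finite cover of $T$, the inertia group is trivial.

Let $\Sigma$ be the $\QQ/\ZZ$-torsor obtained by pushing out the set of geometric points of $Z$ along $E[\alpha]\to(\cV/\cE)\otimes\QQ/\ZZ$. By Proposition~\ref{normalform}, with a suitable origin in $\Sigma$, the Galois group of the completion $\widehat{k(C)}$ at $v_C$ acts on $\Sigma$ through $\Pi_\alpha$. The corresponding extension $N/\widehat{k(C)}$ is unramified, with residue extension $\CC(\widetilde X)/K$.

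Let $\Omega$ be the completion of the function field of $\cS$ at $v$. The curve $E$ has multiplicative reduction at $v_C$. Tate uniformization \cite{Ta95} gives an isomorphism $E(\overline\Omega)\simeq\overline\Omega^{\,*}/q^\ZZ$, which is Galois equivariant up to the sign $\varepsilon$. Hence we have a homomorphism
\[
\lambda:E(\overline\Omega)\longrightarrow\QQ/\ZZ,\qquad z\longmapsto v(z)/v(q),
\]
with the same equivariance. Its kernel on $E[\alpha]$ consists of the points with nonsingular reduction. In the complex family, these are the multiples of $e/\alpha$. So, up to an automorphism of $\QQ/\ZZ$, the restriction of $\lambda$ to $E[\alpha]$ is the map used to define $\Sigma$. Therefore
\[
\cS(\overline\Omega)/\ker\lambda\simeq\Sigma
\]
as sets with an action of $\Gal(\overline\Omega/\Omega)$.

The generic point of $\cS$ is a point of $\cS(\Omega)$. Thus $\Gal(\overline\Omega/\Omega)$ has a fixed point on $\Sigma$. Its image in $\Pi_\alpha$ contains no nontrivial translation, so it lies in $\{1,\iota\}$ for some reflection $\iota$. This means that $N^\iota\subset\Omega$. Passing to residue fields gives (i).

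For (ii), choose a finite extension of $k(C)$ over which $\cS$ has a point and $a$ is a square, and extend $v$. Then $\cS\simeq E$ has a regular model whose special fiber is a polygon of rational curves. Since $v$ has transcendental residue extension, it is defined by a component of the special fiber after finitely many blow-ups of closed points \cite[Theorem 8.3.26]{Liu}. Every such component is a rational curve over a finite extension of $K$.

Both arguments apply unchanged to a finite pointed cover of $(T,0)$.
\end{proof}

\section{The degree of irrationality}

We can now bound the degree of the maps that were not treated in Section 3.

\begin{Thm}\label{nonfibered}
Let $C$ be any smooth projective curve of genus $g$. Let $S\to C$ be a very general elliptic surface of index $\alpha\ge2$ with $\chi=\chi(\cO_S)\ge\max\{2,g/2\}$. If a dominant map $\varphi:S\dashrightarrow\PP^2$ is not fibered, then
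\[
\deg\varphi>\frac\alpha3\,\bigl(w(C)+\min\{\chi,6\}-2\bigr).
\]
\end{Thm}

\begin{proof}
Put $d=\deg\varphi$. By Proposition~\ref{BN}, it suffices to find a net of degree at most $d$ on one of the curves $X_\iota$.

Transport $\varphi$ by the isomorphism $\CC\simeq\bar k$ of Proposition~\ref{residue}, and enlarge $k$ so that the resulting map is defined over $k$. Let $M$ be the function field of $\cS$. We obtain a subfield $F=k(\PP^2)\subset M$ with $[M:F]=d$ and $F\cap k(C)=k$. Let $\widetilde M$ be the Galois closure of $M/F$.

Choose a nonconstant function $t\in k_0(C)$. Suppose that all conjugates of $t$ over $F$ are algebraic over $k(t)$. Since $k(C)$ is algebraically closed in $M$, the coefficients of the minimal polynomial of $t$ then lie in $F\cap k(C)=k$. This is impossible. So there is $\sigma\in\Gal(\widetilde M/F)$ such that $t$ and $\sigma t$ are algebraically independent over $k$.

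The field $k(t,\sigma t)=\CC(\PP^1\times\PP^1\times T)$ has a valuation defined by the divisor $\PP^1\times\PP^1\times\{0\}$. Extend it to a valuation $\nu$ of the finite extension $\widetilde M$. The residues $t_1,t_2\in\kappa(\nu)$ of $t$ and $\sigma t$ are algebraically independent over $\CC$. Put
\[
v_1=\nu|_M,\qquad v_2=(\nu\circ\sigma)|_M,\qquad v_F=\nu|_F .
\]
Both $v_1$ and $v_2$ extend $v_F$. On $k(t)$ both are defined by $\PP^1\times\{0\}$. The only divisor of $C\times T$ above this one is $C\times\{0\}$, so both extend $v_C$.

We have embeddings $\kappa(v_F)\subset\kappa(v_i)\subset\kappa(\nu)$ of finite degree, under which $t\in K\subset\kappa(v_i)$ goes to $t_i$. In particular these are function fields of complex surfaces, and Proposition~\ref{residue} applies to $v_1$ and $v_2$. Write
\[
\kappa(v_F)=\CC(Y),\qquad\kappa(v_i)=\CC(Y_i),\qquad d_i=[\CC(Y_i):\CC(Y)].
\]

We claim that $Y$ is rational. By Proposition~\ref{residue}(ii) it is uniruled. If it is not rational, then it dominates a curve $\Gamma$ of positive genus. For each $i$ we then have $\CC(\Gamma)\subset K_i'(z)$, with $K_i'$ algebraic over $\CC(t_i)$. Every map from $\PP^1$ to $\Gamma$ is constant, so $\CC(\Gamma)\subset K_i'$. Hence both $t_1$ and $t_2$ are algebraic over $\CC(\Gamma)$. This contradicts their independence, and the claim is proved.

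By Proposition~\ref{residue}(i), there are dominant maps $Y_i\dashrightarrow X_i$ over $C$, where each $X_i$ is one of the curves $X_\iota$. Pushing forward the fibers of $Y_i\dashrightarrow Y$ gives a nonconstant map
\[
\mu_i:Y\dashrightarrow\Sym^{d_i}X_i .
\]
Since $Y$ is rational, the image of $\mu_i$ lies in a single linear system.

Suppose that $v_1\ne v_2$. The fundamental inequality for extensions of valuations gives $d_1+d_2\le d$. Each $X_i$ carries a pencil of degree $d_i$. Doubling the pencil of smaller degree gives a net of degree at most $d$.

Suppose that $v_1=v_2$. Then $t_1$ and $t_2$ are two conjugates over $\CC(Y)$ of the function $t\in\CC(X_1)\subset\CC(Y_1)$. The coefficients of its characteristic polynomial are pulled back by $\mu_1$. So $t_1$ and $t_2$ are algebraic over the function field of the image of $\mu_1$, and this image has dimension two. Thus $X_1$ carries a net of degree $d_1\le d$.
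\end{proof}

\begin{Thm}\label{main}
Let $C$ be a general curve of genus $g\ge0$, or any curve of gonality at most three. Let $S\to C$ be a very general elliptic surface of index $\alpha\ge2$ with $\chi(\cO_S)\ge\max\{6,g/2\}$. Then
\[
\irr(S)=\alpha\gon(C).
\]
Every map of this degree has the form \eqref{eq:standard}, with $\deg\rho=\gon(C)$ and $\deg h=\alpha$. For $C=\PP^1$, the same conclusions hold when $\chi(\cO_S)=5$.
\end{Thm}

\begin{proof}
By Lemma~\ref{upper} and Proposition~\ref{fibered}, it suffices to show that every map of degree at most $\alpha\gon(C)$ is fibered. By Theorem~\ref{nonfibered}, this holds as soon as
\begin{equation}\label{eq:criterion}
w(C)+\chi'-2\ge3\gon(C).
\end{equation}
Let $\chi'=6$. If $\gon(C)=1,2,3$, then Lemma~\ref{weight} gives $w(C)\ge0,2,5$ respectively, and \eqref{eq:criterion} holds. If $C$ is general of genus $g\ge1$, then
\[
w(C)+4\ge2g+4\ge\tfrac32(g+3)\ge3\gon(C).
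\]
For $C=\PP^1$ and $\chi'=5$, both sides of \eqref{eq:criterion} equal $3$.
\end{proof}

\begin{Rmk}
For a general curve $C$ and $\chi\ge\max\{2,g/2\}$, the criterion \eqref{eq:criterion} also covers some values $\chi\le5$. It holds if $g$ is even and $g+2\chi\ge10$, and if $g$ is odd and $g+2\chi\ge13$.
\end{Rmk}

\begin{Thm}\label{anycurve}
Let $C$ be any smooth projective curve of genus $g$. Let $S\to C$ be a very general elliptic surface of index $\alpha\ge2$ with $\chi=\chi(\cO_S)\ge\max\{2,g/2\}$ and $(g,\chi)\ne(0,2)$. Then
\[
\tfrac13\,\alpha\gon(C)<\irr(S)\le\alpha\gon(C).
\]
If $\chi\ge6$, then $\irr(S)>\frac23\,\alpha\gon(C)$.
\end{Thm}

\begin{proof}
By Lemma~\ref{weight}(i) we have $w(C)+\chi'-2\ge2\gon(C)+\chi'-4$. This is at least $\gon(C)$ unless $(g,\chi)=(0,2)$, and it exceeds $2\gon(C)$ when $\chi'=6$. Now apply Lemma~\ref{upper}, Proposition~\ref{fibered} and Theorem~\ref{nonfibered}.
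\end{proof}

\begin{Cor}\label{sha}
Let $J\to\PP^1$ be a very general Jacobian elliptic surface with $\chi(\cO_J)\ge5$. Every Tate--Shafarevich twist of $J$ of order $\alpha\ge2$ has degree of irrationality $\alpha$. In particular, every integer $\alpha\ge2$ is the degree of irrationality of a projective surface deformation equivalent to $J$.
\end{Cor}

\begin{proof}
The first statement is the case $r=0$ of Theorem~\ref{main}. By Corollary~\ref{rankzero}, the Tate--Shafarevich group is $\operatorname{Br}(J)\simeq(\QQ/\ZZ)^{12\chi-4}$, so it has elements of every order. All twists belong to the connected family of analytic twists of $J$ \cite[Chapter I]{FM94}.
\end{proof}

Some lower bound on $\chi$ is needed for the exact formula, even when the Jacobian is properly elliptic.

\begin{Ex}\label{chi3}
Let $C=\PP^1$ and $\chi=3$, and let $\alpha\ge5$ be odd. There is a very general $S$ of index $\alpha$ with $\irr(S)\le(\alpha+3)/2<\alpha$.

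Indeed, choose a primitive vector $v\in\overline\Lambda$ with $v^2=3\alpha^2+2\alpha-3$, and let $S$ be the Tate--Shafarevich twist defined by $v/\alpha$. It has index $\alpha$ by Corollary~\ref{rankzero}. In the family of analytic twists, one of the classes $\alpha[O]\pm v$ becomes algebraic on $S$ (see \cite[Chapter I]{FM94} and \cite[Section 4]{dJF}). So $S$ carries a divisor $H$ with $H\cdot F=\alpha$ and $H^2=2\alpha-3$, where $F=K_S$ is the class of a fiber.

Since $\alpha$ is odd, there is a rank two bundle $V$ that is stable on every fiber and has $c_1(V)\equiv H$ modulo $F$ \cite{Fr95}. Its bundle of trace free endomorphisms has no cohomology on the fibers, so Riemann--Roch gives $4c_2(V)-c_1(V)^2=9$. This forces $c_1(V)\equiv H$ modulo $2F$. After a twist we have
\[
c_1(V)=H,\qquad c_2(V)=\frac{\alpha+3}2,\qquad\chi(V)=3 .
\]
By stability on the fibers $H^2(V)=0$, so $h^0(V)\ge3$.

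A nonzero section of $V$ cannot vanish along a horizontal curve, because such a curve has degree at least $\alpha$ on the fibers. It cannot vanish along fibers either, because $c_2(V(-iF))<0$ for $i\ge1$. So it has at most $c_2(V)$ zeros, and two linearly independent sections generate $V$ generically. Fix a three-dimensional space of sections, and send a general point of $S$ to the line of sections that vanish there. This gives a map $S\dashrightarrow\PP^2$ with finite general fibers, of degree at most $(\alpha+3)/2$.
\end{Ex}

Over $\PP^1$, this leaves two properly elliptic Jacobian types for which we know the degree of irrationality of the torsors only up to a constant factor.

\begin{Question}
Let $S\to\PP^1$ be very general of index $\alpha\ge2$. Is $\irr(S)=\alpha$ when $\chi(\cO_S)=4$? What is $\irr(S)$ when $\chi(\cO_S)=3$?
\end{Question}

\end{document}
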